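\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfY}{\mathsf{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\title[Chromatic operators and juggling patterns]{Chromatic operators, juggling patterns,\\ and a conjecture of Pawlowski}
\author{Claude}
\date{Autonomous unpublished manuscript}
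\subjclass[2020]{Primary 05E10. Secondary 05E05, 05C05, 20C30.}
\keywords{Chromatic symmetric function, chromatic operator, plane tree, transfer operator, juggling pattern}

\begin{document}

\begin{abstract}
The product of the elements $1-(i\,j)$ over the edges of a forest is an operator whose traces on Specht modules are the Schur coefficients of the chromatic symmetric function. Pawlowski conjectured that its characteristic polynomial does not depend on the order of the factors. We disprove this conjecture. It holds for forests with at most eight vertices, fails for exactly three trees with nine vertices, and fails for almost all trees. On Specht modules of hook or two-row shape it holds for every forest.
\end{abstract}

\maketitle

\section{Introduction}

The Schur expansion of Stanley's chromatic symmetric function $X_G$ \cite{Stanley} is poorly understood, even when the graph $G$ is a tree. One way to study its coefficients is to realize them as traces, so that questions about their signs become questions about eigenvalues.

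Pawlowski \cite{Pawlowski} found such a realization for a forest $F$ on the vertex set $\{1,\dots,n\}$. He multiplied the elements $1-(i\,j)$ of the group algebra $\CC\Sym_n$ over all edges $ij$ of $F$, and called the product a \emph{chromatic operator}. Its trace on the Specht module $S^\lambda$ is the coefficient of $s_\lambda$ in $X_F$, for any order of the factors. By studying the eigenvalues of the analogous operators for hypergraphs, he proved a Schur positivity conjecture of Taylor.

Different orders give different operators, which need not be similar. Pawlowski conjectured that they nevertheless have the same characteristic polynomial \cite[Conjecture~1(a)]{Pawlowski}. Equivalently, the coefficient of the identity in the $k$th power should be independent of the order for every $k$. He proved this for $k=1,2$, and suggested that the same is true of the trace of the $k$th power on every Specht module. Two known facts point in the same direction. By a theorem of D\'enes \cite{Denes}, the product of the transpositions along the edges of a tree is an $n$-cycle in any order. Also, the product of the $n\times n$ averaging matrices $\frac12(1+(i\,j))$ along the edges of a tree has a spectrum independent of the order; this is known from the study of gossip algorithms \cite{Gossip}.

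In this paper we settle Pawlowski's conjecture. We
\begin{itemize}
\item disprove it, and find all counterexamples with the least number of vertices (Theorem~\ref{t main}; proof in Section~\ref{s counter});
\item show that it fails for almost all trees (Theorem~\ref{t almost all});
\item give an exact formula for the obstruction, which first appears when $k=5$ (Theorem~\ref{t interchange}; proof in Section~\ref{s interchange});
\item prove several restricted forms of the conjecture (Theorem~\ref{t survives}), and find the spectrum on all two-row Specht modules (Theorem~\ref{t two row}).
\end{itemize}

We attach to each branch of a tree an element of a noncommutative ring. Traces of powers of the chromatic operator are then obtained by applying a linear functional to a product of these elements, and independence of the order becomes a question about commutation. Deducing symmetry from the commutation of noncommutative generating functions is a familiar method, used for transfer matrices by Baxter \cite{Baxter} and for symmetric functions by Fomin and Greene \cite{FG}. Here the elements attached to branches with one or two vertices commute, by the Yang--Baxter equation. Commutation breaks down for branches with three vertices. The failure is detected by a single juggling pattern that differs from its time reversal.

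All the theorems are stated in Section~\ref{s results}.

\section{Chromatic operators and their spectra}
\label{s results}

Let $F$ be a forest on $\{1,\dots,n\}$. For an edge $e=ij$, write $s_e$ for the transposition $(i\,j)$. For an ordering $\pi=(e_1,\dots,e_m)$ of the edges of $F$, set
\[
\alpha_\pi=(1-s_{e_1})(1-s_{e_2})\cdots(1-s_{e_m})\in\CC\Sym_n .
\]
(We omit a factor $n!$ that appears in \cite{Pawlowski} and plays no role here.)

\begin{conjecture}[{\cite[Conjecture~1(a)]{Pawlowski}}]
\label{cj}
For every forest $F$, the characteristic polynomial of left multiplication by $\alpha_\pi$ on $\CC\Sym_n$ is independent of $\pi$.
\end{conjecture}

Part (b) of \cite[Conjecture~1]{Pawlowski} is a separate enumerative statement, which we do not address.

For $k\ge1$, let the \emph{moment} $\mu_k(\pi)$ be the coefficient of the identity in $\alpha_\pi^k$. The trace of $\alpha_\pi^k$ on $\CC\Sym_n$ is $n!\,\mu_k(\pi)$. Hence two orderings give the same characteristic polynomial if and only if they have the same moments.

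We denote by $\bullet$ the rooted tree with one vertex. There are two rooted trees with three vertices: the path $\sfP$ rooted at an end, and the path $\sfY$ rooted at its middle vertex. The \emph{branches} of a tree $T$ at a vertex $v$ are the components of $T-v$, each rooted at the neighbor of $v$ that it contains.

\begin{definition}
Let $A,C\in\{\sfP,\sfY\}$ and $\ell\ge0$. Take a path with $\ell$ edges and endpoints $u,v$ (so $u=v$ if $\ell=0$). Attach the branches $A$ and $\bullet$ at $u$, and the branches $C$ and $\bullet$ at $v$. The resulting tree $H_\ell(A,C)$ has $9+\ell$ vertices.
\end{definition}

\begin{theorem}
\label{t main}
Conjecture~\ref{cj} fails for every tree $H_\ell(A,C)$. The trees $H_0(\sfP,\sfP)$, $H_0(\sfP,\sfY)$, and $H_0(\sfY,\sfY)$ are the only forests with at most nine vertices for which it fails.
\end{theorem}

In particular, for each $n\ge10$ there is a counterexample with $n$ vertices and maximum degree three.

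\begin{example}
\label{ex main}
Two orderings of the edges of $H_0(\sfP,\sfP)$ are
\[
\pi=(56,45,14,12,89,78,17,13),\qquad \pi'=(56,45,14,89,78,17,12,13).
\]
We will see that $\mu_5(\pi')-\mu_5(\pi)=320$.
\end{example}

\begin{theorem}
\label{t almost all}
Fix $r\ge1$. Among the isomorphism classes of trees with $n$ vertices, the proportion whose edge orderings give at least $r$ different characteristic polynomials tends to $1$ as $n\to\infty$.
\end{theorem}

To describe the obstruction, we need some terminology. A \emph{plane tree} is a tree with a cyclic order on the edges at each vertex. An edge ordering determines a plane tree $T$, and the moments depend only on $T$ (Lemma~\ref{l plane}), so we write $\mu_k(T)$. An \emph{ordered tree} is a rooted tree in which the children of each vertex are linearly ordered. A branch of a plane tree is an ordered tree: at each vertex, list the children in cyclic order, starting after the parent.

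Let $A$ be an ordered tree whose root is joined to the branches $A_1,\dots,A_d$ by the edges $e_1,\dots,e_d$. Define an edge ordering recursively by
\begin{equation}
\label{e omega}
\omega(A)=\omega(A_1)\,e_1\,\omega(A_2)\,e_2\cdots\omega(A_d)\,e_d ,
\end{equation}
and put $\alpha_A=\alpha_{\omega(A)}$ and $\mu_k(A)=\mu_k(\omega(A))$.

\begin{definition}
\label{d xi}
Let $\Res$ be the linear map that deletes all permutations moving the root of $A$. For positive integers $\gamma_1,\dots,\gamma_j$, let $w_A(\gamma_1,\dots,\gamma_j)$ be the coefficient of the identity in $\Res(\alpha_A^{\gamma_1})\cdots\Res(\alpha_A^{\gamma_j})$. It is invariant under cyclic shifts of the $\gamma_i$. Set
\begin{align*}
\xi(A)&=w_A(1,1,3)-w_A(1,2,2),\\
\eta(A)&=w_A(1,1,1,2)+w_A(1,4)-w_A(2,3),\\
\kappa(A,B)&=\xi(A)\,\eta(B)-\xi(B)\,\eta(A).
\end{align*}
\end{definition}

\begin{theorem}
\label{t interchange}
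Let $A,B,C,D$ be four different branches at a vertex $v$ of a plane tree $T$, such that $B$ immediately follows $A$ and $D$ immediately follows $C$. Form $T'$ by interchanging $A$ and $B$, form $T''$ by interchanging $C$ and $D$, and form $T'''$ by doing both. Then
\[
\mu_5(T)-\mu_5(T')-\mu_5(T'')+\mu_5(T''')=-10\,\kappa(A,B)\,\kappa(C,D)\prod_W\mu_5(W),
\]
where $W$ runs over the remaining branches at $v$. Each factor $\mu_5(W)$ is positive.
\end{theorem}

\begin{lemma}
\label{l values}
We have $\kappa(\sfP,\bullet)=8$ and $\kappa(\sfY,\bullet)=-2$.
\end{lemma}

\begin{proof}
All values of $w_\bullet$ equal $1$, so $\kappa(A,\bullet)=\xi(A)$. Let $A\in\{\sfP,\sfY\}$. The automorphism $\sigma\mapsto\sgn(\sigma)\sigma$ lets us replace $\alpha_A$ by $U=(1+s)(1+s')$, where $s,s'$ are the two edge transpositions. Let $\Omega$ be the sum of all six permutations. Then $U^2=U+2\Omega$ and $U\Omega=4\Omega$, so $U^3=U+10\Omega$. Let $\sigma$ be the transposition fixing the root. The values of $\Res U$, $\Res U^2$, $\Res U^3$ are
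\begin{alignat*}{4}
&1+\sigma,\quad&&3+3\sigma,\quad&&11+11\sigma\qquad&&\text{for }A=\sfP,\\
&1,&&3+2\sigma,&&11+10\sigma&&\text{for }A=\sfY.
\end{alignat*}
Thus $\xi(\sfP)=44-36$ and $\xi(\sfY)=11-13$.
\end{proof}

We turn to the parts of Conjecture~\ref{cj} that are true. Call a vertex of a tree \emph{critical} if it has degree at least three and at least two of its branches have three or more vertices.

\begin{theorem}
\label{t survives}
Let $F$ be a forest. The following are independent of the ordering $\pi$:
\begin{itemize}
\item[(i)] the characteristic polynomial of $\alpha_\pi$ on $S^\lambda$, if $\lambda$ is a hook or has at most two rows;
\item[(ii)] the characteristic polynomial of $\alpha_\pi$ on every $S^\lambda$, if each component of $F$ has either no critical vertex, or a single critical vertex, of degree three;
\item[(iii)] the moments $\mu_k(\pi)$ for $k\le4$.
\end{itemize}
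\end{theorem}

The hook case of (i) is a reformulation of the result on averaging matrices cited in the introduction. Theorem~\ref{t main} shows that in (ii) one can allow neither a critical vertex of degree four nor two critical vertices of degree three. The bound in (iii) is sharp by Example~\ref{ex main}.

For two-row shapes, the spectrum depends only on the sizes of the color classes.

\begin{theorem}
\label{t two row}
Let $T$ be a tree whose two color classes have sizes $a\ge b$. Let $\pi$ be any edge ordering, and let $\lambda=(n-j,j)$. If $j<b$, then $\alpha_\pi$ is nilpotent on $S^\lambda$. If $j\ge b$, then its nonzero eigenvalues on $S^\lambda$, counted with multiplicity, are
\begin{itemize}
\item the single number $2$, if $a=b$;
\item the eigenvalues of an $(a-b)$-cycle on $S^{(a-j,\,j-b)}$, if $a>b$.
\end{itemize}
\end{theorem}

\section{Plane trees}

Define the symmetric function
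\[
Z_k(\pi)=\sum_{\lambda\vdash n}\tr\big(\alpha_\pi^k\,\big|\,S^\lambda\big)\,s_\lambda .
\]
The functions $Z_1,Z_2,\dots$ determine the characteristic polynomial of $\alpha_\pi$ on each $S^\lambda$, and hence the moments. By \cite{Pawlowski}, $Z_1(\pi)=X_F$.

The next lemma adapts the usual rotation argument for Coxeter elements, cf.\ \cite{EE}.

\begin{lemma}
\label{l plane}
For a tree, $Z_k(\pi)$ depends only on the plane tree determined by $\pi$. It is unchanged if all the cyclic orders are reversed.
\end{lemma}

\begin{proof}
Traces of powers are unchanged when $\pi$ is rotated, so we may regard $\pi$ as a cyclic word. We may also swap two neighboring letters if they are disjoint edges. We claim that such swaps connect any two cyclic words that determine the same plane tree.

This is clear if there is at most one edge. Otherwise let $e$ join a leaf to a vertex $v$, and let $f$ be the edge preceding $e$ at $v$. The letters between $f$ and $e$ are disjoint from $e$, so in both words we can move $e$ to the position just after $f$. Every edge disjoint from $f$ is also disjoint from $e$. Thus $fe$ can be treated as the single letter $f$, and the claim follows by induction.

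Finally, reversing $\pi$ applies the anti-automorphism $\sigma\mapsto\sigma^{-1}$ to $\alpha_\pi$. This preserves all characters of $\Sym_n$.
\end{proof}

We may therefore root a plane tree at any vertex, choose any branch there as the first, and use the ordering \eqref{e omega}.

\section{Transfer operators}
\label{s transfer}

In this section we prove Theorem~\ref{t two row} and Theorem~\ref{t survives}(i)--(ii).

Let $V=\CC^N$, and let $g$ be an invertible diagonal matrix with entries $x_1,\dots,x_N$. By Schur--Weyl duality,
\begin{equation}
\label{e SW}
Z_k(\pi)(x_1,\dots,x_N)=\tr\big(g^{\otimes n}\alpha_\pi^k\,\big|\,V^{\otimes n}\big).
\end{equation}
In particular, $Z_k$ is multiplicative over the components of a forest, and it suffices to treat trees. We write $P_{ij}$ for the operator exchanging the tensor factors $i$ and $j$.

Fix $k$. For an ordered tree $A$ with root $v$, let $V^{\otimes A}$ have one factor for each vertex. Define $L_A\in\End(V^{\otimes k})$ by requiring that
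\[
\tr\big(L_A\,(y_1\otimes\cdots\otimes y_k)\big)
=\tr\big(g^{\otimes A}\,\alpha_Ay_1\,\alpha_Ay_2\cdots\alpha_Ay_k\,\big|\,V^{\otimes A}\big)
\]
for all $y_1,\dots,y_k\in\End V$, where on the right each $y_t$ acts on the factor $v$. Put $\Gamma=L_\bullet$. Thus $\Gamma=\zeta\,(g\otimes1\otimes\cdots\otimes1)$, where $\zeta$ is a cyclic shift of the $k$ factors. The \emph{transfer operator} of $A$ is the partial trace
\[
T_A=\tr_{V^{\otimes A}}\big(g^{\otimes A}\,\alpha_A(1-P_{v1})\,\alpha_A(1-P_{v2})\cdots\alpha_A(1-P_{vk})\big)\in\End(V^{\otimes k}),
\]
where $1,\dots,k$ label the factors of $V^{\otimes k}$. Let $\phi(y)=\tr(y)\cdot1-y$ for $y\in\End V$, and let $\Phi=\phi^{\otimes k}$.

\begin{proposition}
\label{p transfer}
If $A$ has branches $A_1,\dots,A_d$ at its root, then
\[
L_A=\Gamma\,T_{A_1}\cdots T_{A_d},\qquad T_A=\Phi(L_A),\qquad Z_k(\omega(A))(x_1,\dots,x_N)=\tr L_A .
\]
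\end{proposition}

\begin{proof}
Write $\alpha_{A_i}(1-s_{e_i})=\sum_jb_{i,j}\otimes c_{i,j}$, with $b_{i,j}$ acting on $V^{\otimes A_i}$ and $c_{i,j}$ acting on the factor $v$. Then
\[
T_{A_i}=\sum_{j_1,\dots,j_k}\tr\big(g^{\otimes A_i}b_{i,j_1}\cdots b_{i,j_k}\big)\,c_{i,j_1}\otimes\cdots\otimes c_{i,j_k}.
\]
By \eqref{e omega}, the trace defining $L_A$ is the following sum over arrays of indices $j(i,t)$:
\[
\sum\ \prod_{i=1}^d\tr\big(g^{\otimes A_i}b_{i,j(i,1)}\cdots b_{i,j(i,k)}\big)\cdot
\tr\Big(g\prod_{t=1}^kc_{1,j(1,t)}\cdots c_{d,j(d,t)}\,y_t\Big).
\]
By the definition of $\Gamma$, this equals $\tr(\Gamma\,T_{A_1}\cdots T_{A_d}(y_1\otimes\cdots\otimes y_k))$, which proves the first formula.

The partial trace of $(1-P_{vt})y_t$ over the factor $t$ is $\phi(y_t)$, acting on the factor $v$. Hence $\tr(T_A\,y)=\tr(L_A\,\Phi(y))$ for all $y\in\End(V^{\otimes k})$. The second formula follows because $\Phi$ is self-adjoint for the trace form. The third is \eqref{e SW}.
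\end{proof}

\begin{proof}[Proof of Theorem~\ref{t two row}]
Take $N=2$. Then $\phi(y)$ is the adjugate $Jy^{\mathsf T}J^{-1}$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So $\Phi$ is an anti-automorphism with $\Phi(\zeta)=\zeta^{-1}$, and therefore $\Phi(\Gamma)=x_1x_2\,\Gamma^{-1}$. Suppose that $A$ has $a$ vertices at even distance from the root and $b$ at odd distance. Proposition~\ref{p transfer} and induction give
\[
L_A=(x_1x_2)^b\,\Gamma^{a-b},\qquad T_A=(x_1x_2)^a\,\Gamma^{b-a}.
\]
Root $T$ in a largest color class, and put $\delta=a-b$. Then $Z_k(\pi)(x_1,x_2)=(x_1x_2)^b\tr\Gamma^\delta$.

If $\delta=0$, this equals $2^ks_{(b,b)}(x_1,x_2)$. If $\delta>0$, let $h=\gcd(\delta,k)$. The operator $\Gamma^\delta$ is $\zeta^\delta$ times $\delta$ copies of $g$ placed on cyclically consecutive factors. Each of the $h$ cycles of $\zeta^\delta$ receives $\delta/h$ of these copies, so $\tr\Gamma^\delta=p_{\delta/h}(x_1,x_2)^h$. This is the power sum indexed by the cycle type of $c^k$, where $c$ is a $\delta$-cycle. Hence
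\[
Z_k(\pi)(x_1,x_2)=\sum_{\nu=(\nu_1,\nu_2)\vdash\delta}\tr\big(c^k\,\big|\,S^\nu\big)\,s_{(\nu_1+b,\,\nu_2+b)}(x_1,x_2).
\]
The traces of all positive powers of an operator determine its nonzero eigenvalues, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t survives}{\rm(i)}]
The two-row case follows from Theorem~\ref{t two row} and the multiplicativity of $Z_k$. For hooks, let $G$ be the product of the projections $\frac12(1+s_e)$ on $\CC^n$, in the order $\pi$. On $\sgn\otimes\bigwedge^j\CC^n$, the element $1-s_e$ acts as $2\bigwedge^j(\frac12(1+s_e))$. So $\alpha_\pi$ acts as $2^m\bigwedge^jG$, where $m$ is the number of edges. Since $Z_1(\pi)=X_F$, the traces of all the $\bigwedge^jG$ are independent of $\pi$. Hence so are the eigenvalues of $G$, and those of each $\bigwedge^jG$. Now use the decomposition $\sgn\otimes\bigwedge^j\CC^n\cong S^{(j+1,1^{n-j-1})}\oplus S^{(j,1^{n-j})}$ for $0<j<n$, and induct on $j$.
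\end{proof}

The next lemma is an instance of the commutation of fused transfer matrices \cite{Baxter,KRS}. We include the standard argument.

\begin{lemma}
\label{l YB}
If $B$ is the rooted tree with two vertices, then $T_BT_\bullet=T_\bullet T_B$.
\end{lemma}

\begin{proof}
Let $B$ have root $a$ and second vertex $b$, and let $c$ be the vertex of $\bullet$. Put $\Pi=\frac12(1-P_{ab})$ and $Q_t=P_{at}+P_{bt}$ for $t\in\{c,1,\dots,k\}$. The projection $\Pi$ commutes with $g\otimes g$ and with $Q_t$, and $2\Pi(1-P_{at})\Pi=\Pi(2-Q_t)$. Therefore $T_B$ is the value at $z=2$ of the polynomial
\[
T(z)=\tr_{ab}\big(\Pi\,g^{\otimes2}(z-Q_1)\cdots(z-Q_k)\big).
\]
We have $P_{ct}Q_c=Q_tP_{ct}$, and $Q_c$ commutes with $Q_t+P_{ct}$. Thus $[Q_c,Q_t]=(Q_t-Q_c)P_{ct}$. Expanding and using these relations, we obtain the Yang--Baxter equation
\[
(z-1-Q_c)(z-Q_t)(1-P_{ct})=(1-P_{ct})(z-Q_t)(z-1-Q_c).
\]
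The operator $z-1-Q_c$ acts only on the factors $a,b,c$. It commutes with $\Pi\,g^{\otimes3}$ and is invertible for generic $z$. Conjugating by it under the partial trace gives
\begin{align*}
T(z)\,T_\bullet&=\tr_{abc}\Big(\Pi\,g^{\otimes3}\prod_{t=1}^k(z-Q_t)(1-P_{ct})\Big)\\
&=\tr_{abc}\Big(\Pi\,g^{\otimes3}\prod_{t=1}^k(1-P_{ct})(z-Q_t)\Big)=T_\bullet\,T(z).
\end{align*}
This is a polynomial identity, so it also holds at $z=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t survives}{\rm(ii)}]
We may assume that $F$ is a tree. Let $v$ be a noncritical vertex. Either $v$ admits only one cyclic order, or all but at most one of its branches have at most two vertices. In the second case, root the tree at $v$ and list the exceptional branch first, if there is one. By Proposition~\ref{p transfer} and Lemma~\ref{l YB}, permuting the other branches does not change $Z_k$. So $Z_k$ is independent of the cyclic orders at all noncritical vertices. The two cyclic orders at a critical vertex of degree three are exchanged by reversing all cyclic orders, which preserves $Z_k$ by Lemma~\ref{l plane}.
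\end{proof}

\section{Juggling patterns}
\label{s juggling}

We next give a combinatorial counterpart of Proposition~\ref{p transfer} that computes the moments. Fix $k\ge1$.

\begin{definition}
A \emph{pattern} is a bijection $f:\ZZ\to\ZZ$ such that $f(t+k)=f(t)+k$ and $f(t)\ge t$ for all $t$. We record it by the word of \emph{heights} $f(t)-t$ for $t=0,\dots,k-1$. Its \emph{degree} is the average height.
\end{definition}

These are the juggling patterns of \cite{BEGW}, where it is shown that the degree equals the number of infinite orbits of $f$. We multiply patterns from left to right, so $fg$ sends $t$ to $g(f(t))$. Degrees add, and the integer linear combinations of patterns form a graded ring $\mathcal J$ whose part of degree zero is $\ZZ$.

Let $\tau(t)=t+1$. Conjugation by $\tau$ rotates the word of heights. \emph{Time reversal} is the anti-automorphism $\theta$ of $\mathcal J$ given by $\theta(f)(t)=-f^{-1}(-t)$. It fixes $\tau$, and the orbits of $\theta(f)$ are the negatives of the orbits of $f$.

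Below, $S$ always denotes a subset of $\ZZ$ with $S+k=S$. If $f$ is a pattern without fixed points, let $f_S$ be the pattern that fixes each $t\notin S$ and sends each $t\in S$ to the next element of its $f$-orbit that lies in $S$. The patterns of degree one are the patterns $c_S=\tau_S$ with $S\ne\varnothing$.

Call an orbit \emph{closed} if it is invariant under $t\mapsto t+k$. For $f$ without fixed points, let
\[
R(f)=\sum_Sf_S ,
\]
where the sum is over all $S$ such that every orbit of $f$ disjoint from $S$ is closed. Extend $R$ linearly. For $x\in\mathcal J$, put
\[
\Psi(x)=R(\tau x),\qquad \varepsilon(x)=\text{the degree zero part of }\Psi(x).
\]
The map $R$ commutes with $\theta$ and with conjugation by $\tau$. Consequently,
\begin{equation}
\label{e Psi}
\text{if $x$ commutes with $\tau$, then so does $\Psi(x)$, and }\theta(\Psi(x))=\Psi(\theta(x)).
\end{equation}

\begin{lemma}
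\label{l epsilon}
The functional $\varepsilon$ vanishes in degrees $\ge k$. In degree $k-1$ it extracts the coefficient of $\tau^{k-1}$.
\end{lemma}

\begin{proof}
For a pattern $f$, the value $\varepsilon(f)$ is $1$ if all orbits of $\tau f$ are closed, and $0$ otherwise. In the first case all heights of $\tau f$ are at most $k$. So $\tau f$ has degree at most $k$, with equality only for $\tau f=\tau^k$. The orbits of $\tau^k$ are indeed closed.
\end{proof}

For an ordered tree $A$ with branches $A_1,\dots,A_d$ at the root, define recursively
\[
M_A=\Psi(M_{A_1}\cdots M_{A_d})\in\mathcal J .
\]
By \eqref{e Psi}, each $M_A$ commutes with $\tau$.

\begin{proposition}
\label{p juggling}
The degree zero part of $M_A$ is $\mu_k(A)$, and it is positive. That is,
\begin{equation}
\label{e moment}
\mu_k(A)=\varepsilon(M_{A_1}\cdots M_{A_d})>0 .
\end{equation}
The degree one part of $M_A$ is
\[
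E_A=\sum_{S\neq\varnothing}w_A(\gamma(S))\,c_S ,
\]
where $\gamma(S)$ lists the gaps between consecutive elements of $S$ in one period.
\end{proposition}

\begin{proof}
A \emph{history} $h$ of $A$ is a selection of letters in the word $\omega(A)^k$. Repeat it periodically, so that there is one copy of $\omega(A)$, called a \emph{round}, for each $t\in\ZZ$. Place distinct balls on the vertices, and let each selected letter swap the balls at the ends of its edge. If a ball occupies the same vertex at two moments exactly $k$ rounds apart, then its whole trajectory has period $k$, and we call the ball \emph{periodic}.

A product of transpositions equal to the identity has even length. Hence $\mu_k(A)$ counts the histories in which all balls are periodic. The empty history is one of them. In the same way, $w_A(\gamma(S))$ counts those among them in which one and the same ball is at the root at the end of every round in $S$.

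Let $\rho_h(t)$ be the ball at the root at the end of round $t$, and let $f_h(t)$ be the least $t'>t$ with $\rho_h(t')=\rho_h(t)$. Then $f_h$ is a pattern without fixed points. Its orbits correspond to the balls in $\rho_h(\ZZ)$, and the closed orbits correspond to the periodic ones. Call a pair $(h,S)$ \emph{good} if every ball outside $\rho_h(S)$ is periodic. We claim that
\begin{equation}
\label{e good}
M_A=\sum_{(h,S)\text{ good}}(f_h)_S .
\end{equation}
This implies the proposition. Indeed, the terms of degree zero are those with $S=\varnothing$. The terms of degree one are those in which $\rho_h(S)$ is a single ball, and that ball is then periodic.

We prove \eqref{e good} by induction. A history $h$ of $A$ consists of a history $h_i$ of each $A_i$, together with the set $S_i$ of rounds in which $e_i$ is selected. Put $f_i=(f_{h_i})_{S_i}$. A ball that enters $A_i$ in round $t\in S_i$ follows the trajectory that $\rho_{h_i}(t)$ has in $h_i$, until it comes back out in round $f_i(t)$. Thus, for any $t$, a ball at the root of $A$ just before the letter $e_i$ in round $t$ is next at the root just after the letter $e_i$ in round $f_i(t)$. It follows that
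\[
f_h=\tau f_1\cdots f_d ,
\]
and that every ball that ever visits the root belongs to $\rho_h(\ZZ)$. Each remaining ball stays in one branch $A_i$. The trajectories of the balls that stay in $A_i$ are exactly those of the balls of $h_i$ outside $\rho_{h_i}(S_i)$. So $(h,\ZZ)$ is good if and only if all the pairs $(h_i,S_i)$ are good. By induction,
\[
\sum_{(h,\ZZ)\text{ good}}f_h=\tau M_{A_1}\cdots M_{A_d}.
\]
Finally, $(h,S)$ is good if and only if $(h,\ZZ)$ is good and every orbit of $f_h$ disjoint from $S$ is closed. Applying $R$ to the last identity therefore gives \eqref{e good}.
\end{proof}

\begin{remark}
Up to conventions, the elements $\tau^{-1}c_S$ are the cyclically decreasing affine permutations of Lam \cite{Lam}. Thus $\tau^{-1}E_A$ is a weighted version, in the group ring, of the generating function for his noncommutative homogeneous symmetric functions.
\end{remark}

\begin{lemma}
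\label{l degree one}
Let $k\le5$. If $x\in\mathcal J$ has degree at most one and commutes with $\tau$, then $\theta(x)=x$.
\end{lemma}

\begin{proof}
We have $\theta(c_S)=c_{-S}$. A subset of $\ZZ/k\ZZ$ with at most two elements is a translate of its negative, and so is its complement. For $k\le5$ this covers all subsets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t survives}{\rm(iii)}]
Moments are multiplicative over components. So it suffices to show that interchanging consecutive branches $A,B$ at the root of a tree preserves $\mu_k$. By \eqref{e moment}, the change is $\varepsilon(xKy)$, where $K=[M_A,M_B]$ and $x,y$ commute with $\tau$.

Use subscripts for homogeneous parts. The element $K$ has no terms of degree less than two, and $K_2=[E_A,E_B]$ satisfies $\theta(K_2)=-K_2$ by Lemma~\ref{l degree one}. Since $k\le4$, Lemma~\ref{l epsilon} gives
\[
\varepsilon(xKy)=x_0y_0\,\varepsilon(K)+y_0\,\varepsilon(x_1K_2)+x_0\,\varepsilon(K_2y_1).
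\]
We have $\varepsilon(K)=0$ by \eqref{e moment} and Lemma~\ref{l plane}, because two branches admit only one cyclic order. The other two terms vanish if $k\le3$.

Let $k=4$. The coefficients of $\tau^3$ in $x_1K_2$ and $K_2x_1$ are equal, because $x_1$ commutes with $\tau$. They are also opposite, because $\theta(x_1K_2)=-K_2x_1$. Hence both are zero. The same argument applies to $y_1$.
\end{proof}

\section{Proof of Theorem~\ref{t interchange}}
\label{s interchange}

From now on $k=5$. Call $x\in\mathcal J$ \emph{odd} if it commutes with $\tau$ and $\theta(x)=-x$. By Lemma~\ref{l degree one}, an odd element has no terms of degree less than two. For any $x\in\mathcal J$, let $\chi(x)$ be the coefficient in $x$ of the pattern
\[
\varphi=01234:\qquad 0\mapsto0,\quad1\mapsto2,\quad2\mapsto4,\quad3\mapsto6,\quad4\mapsto8 .
\]

\begin{lemma}
\label{l chiral}
Let $f$ be a pattern of degree two with all heights at most four. Then $\theta(f)$ is a rotation of $f$, unless $f$ is a rotation of $01234$ or of $02413$. These two rotation classes are exchanged by $\theta$.
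\end{lemma}

\begin{proof}
We use the state graph of juggling, cf.\ \cite{CG}. The state at time $t$ is the set $\{f(s)-t: s<t\le f(s)\}$, a two-element subset of $\{0,1,2,3\}$. The possible heights at time $t$, and the resulting states at time $t+1$, are as follows:
\[
\begin{array}{c|lllcc|l}
\{0,1\}&2:\{0,1\}&3:\{0,2\}&4:\{0,3\}&\quad&\{1,2\}&0:\{0,1\}\\
\{0,2\}&1:\{0,1\}&3:\{1,2\}&4:\{1,3\}&&\{1,3\}&0:\{0,2\}\\
\{0,3\}&1:\{0,2\}&2:\{1,2\}&4:\{2,3\}&&\{2,3\}&0:\{1,2\}
\end{array}
\]
The pattern $f$ gives a closed walk of length five. A closed walk that avoids $\{0,1\}$ alternates between $\{0,2\}$ and $\{1,3\}$, so it has even length. Hence a rotation of $f$ is a concatenation of \emph{blocks}, each describing a first return to $\{0,1\}$. The blocks of length at most five are
\[
2,\quad31,\quad330,\quad411,\quad420,\quad3401,\quad4130,\quad4400,\quad34030,\quad41401 .
\]

The word of $\theta(f)$ lists the heights $f(t)-t$ in decreasing order of $f(t)$. The interval of times occupied by a block is mapped by $f$ onto its translate by two. So $\theta$ reverses the order of the blocks and acts on each block separately. Inspection shows that it exchanges $3401$ and $4130$ and fixes the other eight blocks.

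A cyclic sequence of blocks of total length five either uses a single kind of block, or uses two kinds, one of which occurs only once. In both cases it is unchanged by reversing the order. So the only exceptions are $2\,3401$ and $2\,4130$.
\end{proof}

\begin{lemma}
\label{l pairing}
If $x$ and $y$ are odd, then $\varepsilon(xy)=-10\,\chi(x)\,\chi(y)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l epsilon}, $\varepsilon(xy)$ is the coefficient of $\tau^4$ in $x_2y_2$. If $fg=\tau^4$, then the height of $g$ at $f(t)$ is four minus the height of $f$ at $t$. In particular, all heights of $f$ are at most four. By Lemma~\ref{l chiral}, the coefficient in $x_2$ of such an $f$ is $\chi(x)$ for the five rotations of $01234$, is $-\chi(x)$ for the five rotations of $02413$, and is zero otherwise. The same holds for $y_2$.

For $f=01234$ we find $g=41302$, a rotation of $02413$. For $f=02413$ we find $g=40123$, a rotation of $01234$. Thus each of the ten patterns $f$ contributes $-\chi(x)\chi(y)$.
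\end{proof}

\begin{lemma}
\label{l kappa}
For any ordered trees $A$ and $B$, the element $[E_A,E_B]$ is odd, and $\chi([E_A,E_B])=\kappa(A,B)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{l degree one}. For the second, we find all factorizations $\varphi=c_Sc_{S'}$, describing sets by their residues modulo five. We need $c_S(t)\le\varphi(t)$ for all $t$. This means that $0\notin S$, that $S$ has at least two residues, and that
\[
1\in S\Rightarrow2\in S,\qquad 2\in S\Rightarrow S\cap\{3,4\}\ne\varnothing,\qquad 3\in S\Rightarrow S\cap\{4,1\}\neq\varnothing .
\]
Six sets satisfy these conditions, and each gives a factorization:
\[
\begin{array}{c|cccccc}
S&1234&124&123&234&24&34\\ \hline
S'&134&13&34&1234&123&124
\end{array}
\]
Let $a,b,c,d,e$ be the values of $w_A$ at $(1,1,1,2)$, $(1,1,3)$, $(1,2,2)$, $(1,4)$, $(2,3)$, in that order. Let $a',\dots,e'$ be the corresponding values of $w_B$. Then
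\[
\chi(E_AE_B)=ac'+ce'+bd'+ba'+eb'+dc' .
\]
Subtracting the same expression with $A$ and $B$ exchanged leaves
\[
(b-c)(a'+d'-e')-(b'-c')(a+d-e)=\kappa(A,B). \qedhere
\]
\end{proof}

We now prove Theorem~\ref{t interchange}. Root $T$ at $v$, with $A$ as the first branch. By \eqref{e moment}, the alternating sum in the theorem equals
\[
\varepsilon\big([M_A,M_B]\,x\,[M_C,M_D]\,y\big),
\]
where $x$ and $y$ are products of the elements $M_W$, each remaining branch $W$ occurring once. Neither commutator has terms of degree less than two, and $\varepsilon$ vanishes in degrees greater than four. So only the lowest parts of the four factors contribute, and the sum equals
\[
\varepsilon\big([E_A,E_B]\,[E_C,E_D]\big)\prod_W\mu_5(W).
\]
Lemmas~\ref{l pairing} and~\ref{l kappa} give the stated formula, and $\mu_5(W)>0$ by \eqref{e moment}. \qed

\section{Proofs of Theorems~\ref{t main} and~\ref{t almost all}}
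\label{s counter}

The following lemma carries the obstruction along a path.

\begin{lemma}
\label{l propagate}
If $x$ is odd, then $\Psi(x)$ is odd and $\chi(\Psi(x))=\chi(x)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e Psi}. Every pattern $f$ occurring in $\tau x$ has at least three orbits. Suppose that a term $f_S$ of $R(f)$ equals $\varphi$. Then $S=\ZZ\setminus5\ZZ$, and exactly two orbits of $f$ meet $S$. Some orbit is therefore contained in $5\ZZ$. It must be closed, so it equals $5\ZZ$, and $f=51234$. Conversely, $\varphi$ occurs exactly once in $R(51234)$. Since $51234=\tau\cdot34012$ and $34012$ is a rotation of $\varphi$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t main}]
In a rooted tree with at most three vertices, all branches at the root are isomorphic. Hence \eqref{e Psi} and induction show that $\theta$ fixes $M_\bullet$, $M_\sfP$, and $M_\sfY$. So the commutators $[M_A,M_\bullet]$ and $[M_C,M_\bullet]$ are odd.

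Root $H_\ell(A,C)$ at $u$. By \eqref{e moment}, one of its edge orderings has fifth moment $\varepsilon\big(M_AM_\bullet\,\Psi^\ell(M_CM_\bullet)\big)$. Interchanging $A$ with its neighboring leaf, $C$ with its neighboring leaf, or both, gives three more orderings. By Lemmas~\ref{l pairing}, \ref{l kappa}, and~\ref{l propagate}, the alternating sum of the four moments is
\begin{equation}
\label{e final}
\varepsilon\Big([M_A,M_\bullet]\;\Psi^\ell\big([M_C,M_\bullet]\big)\Big)=-10\,\kappa(A,\bullet)\,\kappa(C,\bullet).
\end{equation}
This is nonzero by Lemma~\ref{l values}, so the four characteristic polynomials are not all equal.

Now suppose that Conjecture~\ref{cj} fails for a forest with at most nine vertices. By Theorem~\ref{t survives}(ii), some component has two critical vertices, or a critical vertex of degree at least four. In the first case, each of the two vertices has at least two branches not containing the other vertex, and one of these branches has at least three vertices. This requires at least $2(1+3+1)=10$ vertices. In the second case there are at least $1+3+3+1+1=9$ vertices, with equality only for the trees $H_0(A,C)$.
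\end{proof}

When $\ell=0$, the two orderings counted positively in \eqref{e final} determine the plane tree in which the two leaves at $u$ alternate with $A$ and $C$. In the other two orderings these leaves are consecutive. For $A=C=\sfP$, equation \eqref{e final} therefore reads $2\mu_5(\pi)-2\mu_5(\pi')=-640$, as claimed in Example~\ref{ex main}.

\begin{proof}[Proof of Theorem~\ref{t almost all}]
We use Schwenk's theorem \cite{Schwenk}: for any fixed rooted tree $L$, the proportion of isomorphism classes of $n$-vertex trees having $L$ as a limb tends to $1$. Here a limb is a subtree formed by a vertex, taken as the root, together with some of its branches.

Put $m=r^2+1$. By Schwenk's theorem, almost every tree has a vertex $v$ whose branches include two copies of $\sfP$ and $m$ copies of $\bullet$. Fix the cyclic orders at all other vertices, and let $W_1,\dots,W_q$ be the remaining branches at $v$. For $i+j\le m$, let $\mu(i,j)$ be the fifth moment for the arrangement
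\[
\bullet^i\ \ \sfP\ \ \bullet^{m-i-j}\ \ \sfP\ \ \bullet^j\ \ W_1\cdots W_q .
\]
For $0\le i\le m-2$, Theorem~\ref{t interchange} and Lemma~\ref{l values} give
\[
\big(\mu(i+1,1)-\mu(i+1,0)\big)-\big(\mu(i,1)-\mu(i,0)\big)=640\,\mu_5(W_1)\cdots\mu_5(W_q)>0 .
\]
So the differences $\mu(i,1)-\mu(i,0)$ take $m>r^2$ distinct values. The fifth moment must therefore take more than $r$ values, and so must the characteristic polynomial.
\end{proof}

\end{document}
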